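\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}
\newcommand{\FS}{\overline{R}}

\title{Robust Full Surplus Extraction in Quality Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A platform sells disclosure to an informed producer and evaluates its offers by their worst equilibrium. Gan and Li (2024) find the best revenue guarantee when the platform either shows the evidence or stays silent. That guarantee generally leaves rents to the producer. We show that the rents vanish once the platform may also issue certificates that several types can hold. For every nondegenerate bounded prior and a general class of producer payoffs, it obtains arbitrarily close to the full surplus in a unique equilibrium. For convex payoffs, one sequence of anonymous finite menus, independent of the prior and of the production cost, approaches the full surplus in every equilibrium. We also extend the formula of Gan and Li to general priors and payoffs, characterize when full extraction is possible without lotteries over messages, and show that with two types their value remains optimal under interim rationalizability.
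\end{abstract}

\section{Introduction}

Platforms and certifiers earn fees because buyers are suspicious of sellers who have nothing to show. This suspicion depends on expectations. If nobody is expected to buy the service, going without it carries no stigma, and sellers will pay much less for it. A platform that cannot choose the market's expectations must therefore ask how much revenue it can secure in every equilibrium.

Gan and Li (2024) answer this question for a platform that sells probabilities of disclosing a producer's type, at type-dependent prices. With finitely many types, their Theorem 1 shows that the platform should attract types from the top down, compensating each for the outside option she gives up. When every type is worth producing, the resulting guarantee is the cumulative entropy $-\int F\ln F$ of the quality distribution $F$. Two later papers with different instruments arrive at the same quantity (see Haghpanah, Lin, and Siegel, 2026). It can be an arbitrarily small fraction of the surplus, and one may wonder whether it is the limit of what an intermediary can guarantee.

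This paper shows that the limit is the full surplus. We keep the timing, information and objective of Gan and Li, and give the platform one more instrument: it may issue certificates that different types can hold. Some such addition is necessary. Proposition \ref{p:exact} extends their formula to all bounded priors and to general payoffs, and shows that nothing more can be had from exact disclosure alone.

Our main result, Theorem \ref{t:main}, states that with certificates the maximal revenue guarantee equals the full surplus, and that it is approached by mechanisms with a unique equilibrium. No regularity of the prior and no convexity of payoffs is required, and prices are nonnegative. Theorem \ref{t:universal} adds that for convex payoffs the platform needs neither price discrimination nor knowledge of the market. It can post one explicit menu, with prices $0,1/n,\dots,1$. In the environment of Gan and Li, with qualities scaled to $[0,1]$ and production cost $c$, every equilibrium of this menu yields the full surplus up to an error of $16/(nF(c))$.

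The platform achieves this with a \emph{ladder} of certificates whose prices rise in small steps. Each certificate is occasionally given to a high-quality producer, so a certificate that nobody buys has an excellent reputation. Better producers are made slightly more willing to climb. When good and bad producers share a rung, the good ones leave for the next, and the bad ones follow and spoil it. The cheap rungs lure producers onto the platform but are worth little once the climb is over. Exact evidence cannot be spoiled in this way, which is why a discount on it becomes a permanent rent.

Two extensions mark the limits of the result. First, suppose that plans cannot randomize over messages, so that a producer never displays anything she would prefer to hide. For priors whose support is an interval, we give a necessary and sufficient condition for full extraction, and show that certificates strictly improve on exact disclosure whenever the latter leaves rents. For the uniform prior with no production cost, the guarantee rises from $1/4$ to $1/2$. Second, the result relies on equilibrium. With two types and convex payoffs, no mechanism guarantees more than the value of Gan and Li across interim rationalizable outcomes.

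\emph{Outline.} Section \ref{s:model} describes the model and Section \ref{s:prelim} solves the case of exact disclosure. Section \ref{s:example} gives an example. Section \ref{s:main} contains the main results and Section \ref{s:ext} the extensions. Proofs are in the appendices.

\paragraph{Literature Review}

Ali, Haghpanah, Lin, and Siegel (2022) introduced the study of a certifier's worst-case revenue, with an initially uninformed seller and a two-part tariff. Their guarantee is bounded away from the full surplus. Haghpanah, Lin, and Siegel (2026) raise it to the cumulative entropy, for general distributions, by selling evidence in small pieces. They observe that the same value arises in Gan and Li (2024) for discrete distributions, and in Kremer et al.\ (2026), which we know through their account, for positive continuous densities. These papers optimize over other classes of mechanisms, so our results do not contradict theirs.

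Lizzeri (1999) shows that a certifier facing an informed seller can extract the surplus with an uninformative certificate, and obtains uniqueness of this outcome under a condition on the distribution. Our single-certificate example, and our use of rare exact revelation to sort types, are in the spirit of his analysis. The ladder removes any need for a distributional condition.

Climbing the ladder is costly signaling, as in Spence (1973) and Milgrom and Roberts (1986), with the cost paid to the platform. Rayo (2013) and Camboni, Niu, Pai, and Vohra (2025) study monopolists who sell signals, and the latter obtain full extraction under an equilibrium refinement. The argument that breaks pools is that of Cho and Kreps (1987). Here it needs no refinement, because noise puts every certificate on the equilibrium path, as in Blume, Board, and Kawamura (2007). Finally, discrimination as a means of removing bad equilibria is due to Segal (2003) and Winter (2004), and private random ranks to Halac, Lipnowski, and Rappoport (2021).

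\section{Model}\label{s:model}

A producer (she) has quality $\theta\in[0,1]$, observed by her and by the platform. The consumer (he) knows only its distribution $F$, which has mean $v_0$ and whose support has endpoints $\lo<\hi$. If the consumer's posterior mean is $v$, the producer earns $V(v)$ from trade. The function $V:[0,1]\to[0,1]$ is continuous, zero on $[0,c]$ and strictly increasing on $[c,1]$, for some $c\in[\lo,\hi)$. Up to scale, Gan and Li study finite supports and $V(v)=(v-c)^+$.

Let $Q$ be the left-continuous quantile function of $F$, with $Q(0)=\lo$, and let
\[
L(u)=\frac1u\int_0^uQ(z)\,dz,\qquad H(u)=\frac1{1-u}\int_u^1Q(z)\,dz
\]
be the mean qualities below and above quantile $u$. We write $\E[X;A]$ for $\E[X\mathbf 1_A]$, and often call the probability of a set of producers its mass.

\paragraph{Information and disclosure} The consumer sees one message: the exact quality $\theta$, silence $N$, or a \emph{certificate} from a finite set $S$ chosen by the platform. Certificate $s$ has a \emph{floor} $t_s\in[\lo,\hi]$. It asserts that $\theta\ge t_s$, and can be issued only when this is true. A certificate with floor $\lo$ asserts nothing, and we call it a \emph{badge}.

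A \emph{plan} $(\pi,p)$ consists of a lottery $\pi$ over messages and a price $p\ge0$. A \emph{menu} is a compact set of plans that includes the \emph{outside plan}, which is silence at price zero. A \emph{mechanism} measurably assigns to each $\theta$ a possibly random menu. It is \emph{exact} if $S$ is empty. Exact mechanisms are the menu profiles of Gan and Li, including the random ones of their Section 6.1.

\paragraph{Timing and payoffs} The platform commits to a mechanism. The producer sees $\theta$ and her menu, chooses a plan and pays its price. The consumer then sees the message, but neither the menu nor the plan. The producer's payoff is $V(v)-p$, and the platform's is $p$.

\paragraph{Disclosure equilibria} An \emph{equilibrium} consists of a possibly mixed strategy and posterior means $v_N\in[\lo,\hi]$ and $v_s\in[t_s,\hi]$ for $s\in S$. Exact disclosure of $\theta$ induces the posterior mean $\theta$. The chosen plan must be optimal almost surely, and Bayes' rule must hold at each message in $S\cup\{N\}$ of positive probability. Strategies that agree almost surely are identified. We call $w=V(v_N)$ the \emph{outside value}.

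\paragraph{Robust objectives}
\begin{definition}
The \emph{guarantee} of a mechanism is the infimum of its expected revenue over its equilibria. The supremum of the guarantee is denoted by $R^*$ when taken over all mechanisms, and by $R^E$ when taken over exact mechanisms.
\end{definition}

\section{Preliminary Analysis}\label{s:prelim}

\subsection{Equilibrium Existence and Full Surplus}

The first lemma shows that equilibria exist, even if the belief after silence is artificially held above a given level.

\begin{lemma}\label{l:exist}
For every mechanism and every $x\in[\lo,\hi]$, one of the following holds.
\begin{enumerate}
\item[(i)] There is an equilibrium with $v_N\ge x$.
\item[(ii)] There are a strategy and beliefs such that $\Pr(N)>0$, $\E[\theta\mid N]<x=v_N$, and all equilibrium conditions other than Bayes' rule at $N$ hold.
\end{enumerate}
In particular, taking $x=\lo$, every mechanism has an equilibrium.
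\end{lemma}

The \emph{full surplus} is
\[
\FS=\sup_Z\E\big[V(\E[\theta\mid Z])\big],
\]
where $Z$ ranges over all signals about $\theta$. This is the persuasion value of Kamenica and Gentzkow (2011). It equals $\E[V(\theta)]$ if $V$ is convex. Revenue is the producer's expected gain from trade less her expected payoff, and her payoff is at least $w\ge0$. Hence no equilibrium yields more than $\FS$, whatever messages the platform uses.

\subsection{Benchmark With Exact Disclosure}

\begin{proposition}\label{p:exact}
For every $F$ and $V$,
\begin{equation}\label{e:exact}
R^E=\int_0^1\big[V(Q(u))-V(L(u))\big]\,du .
\end{equation}
\end{proposition}

For finite supports and $V(v)=(v-c)^+$, this is the value in Theorem 1 of Gan and Li. If $V(v)=(v-\lo)^+$, integration by parts turns it into the cumulative entropy. Our lower bound adapts their random prices. The upper bound replaces their path construction by an envelope argument: the derivative of the producer's expected payoff with respect to $w$ is the probability of silence, and this probability must be small at every outside value that the mechanism rules out.

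\section{A Binary-Type Example}\label{s:example}

Let $\theta\in\{0,1\}$, $\Pr(\theta=1)=\mu$ and $V(v)=v$. Then $\FS=\mu$ and $R^E=-(1-\mu)\ln(1-\mu)$.

\paragraph{One badge} Suppose $\mu=1/2$, so that $R^E\approx0.347$, and fix $\varepsilon\in(0,1/6)$. Offer one badge, at price $1/2-\varepsilon$ to the low type and $1/2-2\varepsilon$ to the high type. With probability $\varepsilon$, a high type is instead made a \emph{seed}. She is offered only a free plan, which discloses $\theta$ with probability $2/3$ and shows the badge otherwise.

Consider any equilibrium. If some low types buy, then $w\le1/2+\varepsilon$ by their incentive constraint. If none does, then $w\le1/2$ by Bayes' rule. In both cases the seeds accept, so the badge is on path. If no low type bought it, it would be worth $1$, and low types would deviate. So some low types buy, and therefore all ordinary high types do. The badge is then worth at least $(1-\varepsilon)/(2-\varepsilon)>1/2-\varepsilon$, while silence, if it occurs, reveals the low type. Hence all low types buy, and the guarantee tends to $1/2$ as $\varepsilon\to0$.

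\paragraph{A ladder} If $\mu>1/2$, this fails. When nobody buys, the badge raises the producer's value by only about $1-\mu$, which is less than the price of about $\mu$ that the platform wants to charge. The remedy is to reach that price in many small steps, each seeded and each slightly cheaper for the high type. High types cannot rest below the top on a rung that holds many low types, because the next rung is worth $1$ and costs little more. Nor do many low types remain below the high types, because they would be recognized there. Nearly everyone ends on the top rung.

\section{Robustly Optimal Mechanisms}\label{s:main}

\subsection{Main Results}

\begin{theorem}\label{t:main}
For every $F$ and $V$, we have $R^*=\FS$. More precisely, for every $\varepsilon>0$ there is a mechanism with finite menus, whose certificates are all badges, that has a unique equilibrium and earns at least $\FS-\varepsilon$ in it.
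\end{theorem}

Silence and all badges are on path in this equilibrium, so restrictions on off-path beliefs play no role. The mechanism does depend on $F$ and $V$, and it makes discriminatory random offers. For convex payoffs these features can be dropped, if we ask only that all equilibria be nearly optimal.

Define a menu $M_n$, offered to every type, as follows. There are badges $1,\dots,n$, and ``badge $0$'' means silence. Let
\[
q_i=\frac{i+1}{n(n+1)}\quad(0\le i\le n),\qquad \alpha(\theta)=\frac{q_0}{n}\,e^{n(\theta-1)} .
\]
Besides the outside plan, $M_n$ contains plans $i=0,\dots,n$. Plan $i$ costs $i/n$ and shows
\begin{itemize}
\item badge $i$, with probability $1-q_i$;
\item the exact quality, with probability $q_i-\alpha(\theta)$;
\item a badge drawn uniformly from $\{1,\dots,n\}$, with probability $\alpha(\theta)$.
\end{itemize}
To execute a plan, the platform needs to inspect quality with probability at most $1/n$.

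\begin{theorem}\label{t:universal}
Let $V$ be convex and $1$-Lipschitz. For every $F$, in every equilibrium of $M_n$, the price $p$ paid by the producer satisfies
\begin{equation}\label{e:universal}
\E\big|p-V(\theta)\big|\le V(t)+\frac{16}{nF(t)}\qquad\text{for all $t\in[0,1]$ with $F(t)>0$.}
\end{equation}
Consequently the guarantee of $M_n$ converges to $\FS$. If $F(c)>0$, it is at least $\FS-16/(nF(c))$.
\end{theorem}

The condition $F(c)>0$ holds for every finite prior, since $c\ge\lo$.

\subsection{Implications}

\paragraph{The gain from certificates} For convex $V$, the gain is $R^*-R^E=\int_0^1V(L(u))\,du$, which is positive exactly when $v_0>c$. The ratio $R^*/R^E$ is unbounded, as Section \ref{s:example} shows when $\mu\to1$.

\paragraph{Garbling versus pooling} Gan and Li show that the platform does not gain from garbling the evidence (their Proposition 4). A garbled signal in their sense has a meaning that is fixed in advance. The meaning of a certificate depends on who buys it, and this dependence is the source of the gain.

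\paragraph{The length of the menu} As information asymmetry vanishes, $R^E$ tends to zero, whereas $R^*$ need not. What deteriorates instead is the number of plans required.

\begin{proposition}\label{p:length}
In the setting of Section \ref{s:example}, suppose the high type is offered a deterministic menu with $m$ plans besides the outside plan. Then the guarantee is at most $(m+1)(1-\mu)$.
\end{proposition}

Here $1-\mu=F(c)$. Thus, as $\mu\to1$, deterministic menus need on the order of $1/F(c)$ plans to secure any fixed positive share of the surplus. By Theorem \ref{t:universal}, this order suffices for any share below one.

\subsection{Sketch of Proof}\label{s:sketch}

For Theorem \ref{t:universal}, the rising probabilities $q_i$ sort types across plans, and the weights $\alpha(\theta)$ seed all badges with the best participants. A producer therefore cannot be much undervalued by her badge, since otherwise she would buy the next one. By Bayes' rule, producers then cannot be much overvalued either. All types earn nearly the same payoff, so this payoff must be close to the value of the worst types, which is zero.

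Theorem \ref{t:main} uses one ladder for each realization of a nearly optimal signal. We describe this building block in a form that also serves in Section \ref{s:sure}.

A \emph{ladder} has its own certificates $1,\dots,n$, with $n\ge2$, and two classes of \emph{members}: a \emph{core} with mean quality $y$, and \emph{decoys} with mass $a>0$ and mean quality $d$. Each member receives a rank $r$, drawn independently of everything else given her class. Ranks are uniform on $[0,1/2]$ for decoys and on $[1/2,1]$ for the core. A member can buy certificate $i$, shown for sure, at the price
\[
p_i(r)=p_0+\frac in(\Delta-\delta r),\qquad\text{where } p_0\ge0,\quad 0<\delta<\Delta\le2 .
\]
The only other possible holders are \emph{seeds}. Each seed has quality at least $y$, and the total probability that a seed holds one of these certificates is at most $\gamma$. For some $\kappa>0$ we require
\begin{equation}\label{e:param}
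\max\{c,d\}+2\kappa\le y,\qquad \gamma\le a\kappa/4,\qquad V(y)-V(y-a\kappa/2)>2/n .
\end{equation}
Given the first inequality, the other two hold for all small $\gamma$ and large $n$.

Fix an equilibrium in which each decoy's best payoff from plans outside the ladder is the same number $w'$. Let $U(r)=\max_{1\le i\le n}\{V(v_i)-p_i(r)\}$. The maximands are affine in $r$, with slopes $i\delta/n$. Hence $U$ is increasing, with slopes in $[\delta/n,\delta]$. Outside a finite set of ranks, the maximizer $i(r)$ is unique and nondecreasing. In particular, the decoys holding any given certificate have mean quality $d$, as do those holding none.

Call the ladder \emph{clean} if, for every $i$, seeds hold $i$ with positive probability and
\begin{equation}\label{e:clean}
\big|\E[\theta-y;\text{ a core member holds }i]\big|\le\E[\theta-y;\text{ a seed holds }i].
\end{equation}
If the core's only alternative is the outside plan, its choices depend only on rank. The left side is then zero, and (\ref{e:clean}) is automatic.

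\begin{lemma}\label{l:ladder}
In a clean ladder:
\begin{enumerate}
\item[(a)] if $V(y)-p_0-2/n\ge w'$, then $U(r)>w'$ for all $r>1/2$;
\item[(b)] if $U(0)>\max\{w',V(d+\kappa)-p_0\}$, then a positive mass of decoys buys certificate $n$.
\end{enumerate}
\end{lemma}

Part (a) draws valuable producers out of the silent pool, which destroys the outside value. Part (b) then pushes them to the top price.

\section{Extensions}\label{s:ext}

\subsection{Certificates Without Lotteries}\label{s:sure}

The seeds in Theorems \ref{t:main} and \ref{t:universal} accept a lottery, and they cannot conceal its outcome. A certification agency may lack this control. Call a mechanism \emph{sure} if each plan shows a single message with probability one. Menus may still be random. Letting the producer conceal her message changes nothing in a sure mechanism, since buying and concealing is never better than the outside plan. Let $R^S$ be the supremum of the guarantee over sure mechanisms.

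\begin{proposition}\label{p:sure}
Let $V(v)=(v-c)^+$, and let the support of $F$ be an interval. Then
\begin{equation}\label{e:sure}
\sup_{0<u<1}(1-u)\big[2V(L(u))-V(H(u))\big]^+\le\FS-R^S\le\int_0^1\big[2V(L(u))-V(Q(u))\big]^+du .
\end{equation}
Moreover, $R^S=\FS$ if and only if $V(H(u))\ge2V(L(u))$ for all $u\in(0,1)$.
\end{proposition}

The second inequality says that the platform can double the integrand in (\ref{e:exact}), up to the cap $V(Q(u))$. Hence $R^S>R^E$ whenever $v_0>c$. The uniform prior on $[0,1]$ satisfies the condition for full extraction at every cost $c$.

The factor two has a simple source. Without lotteries, seeds can be relied on to use a certificate only if its floor is worth more than $w$. To attract buyers, a certificate worth $b$ must cost at most $b-w$. Its buyers can then secure at least $w-(b-w)=2w-b$ under any beliefs. We do not determine the exact value of $R^S$ when the condition for full extraction fails.

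\subsection{Rationalizable Outcomes}

Let the support be $\{0,1\}$. Consider nonempty sets $\Sigma^0$ and $\Sigma^1$ of strategies for the two types, and a nonempty set $B$ of belief vectors. Call them \emph{self-justifying} if two conditions hold:
\begin{itemize}
\item each strategy in $\Sigma^0$ or $\Sigma^1$ is a best response to a mixture over $B$;
\item each vector in $B$ obeys Bayes' rule for some pair of mixtures over $\Sigma^0$ and $\Sigma^1$.
\end{itemize}
The pairs in $\Sigma^0\times\Sigma^1$ are then \emph{interim rationalizable}.

\begin{proposition}\label{p:rat}
With two types and convex $V$, the supremum over all mechanisms of the revenue guaranteed across interim rationalizable pairs is $R^E$.
\end{proposition}

Theorem \ref{t:main} therefore cannot be extended to interim rationalizability. Under that criterion, with two types, the restriction to exact disclosure is without loss. The criterion lets the two types hold different conjectures, unlike the ex ante deletion procedure of Gan and Li. We leave open the value with certificates under a common conjecture, and with more than two types.

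\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ali, S. N., Haghpanah, N., Lin, X., \& Siegel, R. (2022). How to sell hard information. \emph{Quarterly Journal of Economics}, 137, 619--678.
\item Aumann, R. J. (1965). Integrals of set-valued functions. \emph{Journal of Mathematical Analysis and Applications}, 12, 1--12.
\item Aumann, R. J. (1976). An elementary proof that integration preserves uppersemicontinuity. \emph{Journal of Mathematical Economics}, 3, 15--18.
\item Blume, A., Board, O. J., \& Kawamura, K. (2007). Noisy talk. \emph{Theoretical Economics}, 2, 395--440.
\item Camboni, M., Niu, M., Pai, M., \& Vohra, R. (2025). Signaling design. arXiv:2502.02328.
\item Cho, I.-K., \& Kreps, D. M. (1987). Signaling games and stable equilibria. \emph{Quarterly Journal of Economics}, 102, 179--221.
\item Gan, T., \& Li, H. (2024). Robust pricing for quality disclosure. arXiv:2404.06019, version of June 2025.
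\item Haghpanah, N., Lin, X., \& Siegel, R. (2026). Selling evidence bit by bit. arXiv:2610.30563.
\item Halac, M., Lipnowski, E., \& Rappoport, D. (2021). Rank uncertainty in organizations. \emph{American Economic Review}, 111, 757--786.
\item Kamenica, E., \& Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101, 2590--2615.
\item Lizzeri, A. (1999). Information revelation and certification intermediaries. \emph{RAND Journal of Economics}, 30, 214--231.
\item Milgrom, P., \& Roberts, J. (1986). Price and advertising signals of product quality. \emph{Journal of Political Economy}, 94, 796--821.
\item Monderer, D., \& Shapley, L. S. (1996). Potential games. \emph{Games and Economic Behavior}, 14, 124--143.
\item Rayo, L. (2013). Monopolistic signal provision. \emph{B.E. Journal of Theoretical Economics}, 13, 27--58.
\item Segal, I. (2003). Coordination and discrimination in contracting with externalities: Divide and conquer? \emph{Journal of Economic Theory}, 113, 147--181.
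\item Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics}, 87, 355--374.
\item Winter, E. (2004). Incentives and discrimination. \emph{American Economic Review}, 94, 764--773.
\end{list}

\appendix

\section{Proofs of the Main Results}

\subsection{Proof of Lemma \ref{l:exist}}

We use the following facts (Aumann, 1965, 1976). The integral of a measurable, uniformly bounded correspondence with nonempty compact convex values in a Euclidean space is nonempty, compact and convex. It is upper hemicontinuous in a parameter whenever the integrand is.

Let $A=[x,\hi]\times\prod_{s\in S}[t_s,\hi]$. For $v\in A$, let $G(v)$ be the set of vectors
\[
(m_s,g_s)_{s\in S\cup\{N\}}=\big(\E[\pi(s)],\E[\theta\pi(s)]\big)_{s\in S\cup\{N\}}
\]
generated by mixed best responses to $v$. By the maximum theorem and the facts above, $G$ is upper hemicontinuous with nonempty compact convex values. So is the correspondence that assigns to $(m,g)\in[0,1]^{2(|S|+1)}$ the minimizers of $\sum_s(m_sv_s^2-2g_sv_s)$ over $A$. Kakutani's theorem gives a fixed point of the pair.

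At the fixed point, whenever $m_s>0$, the belief $v_s$ is the projection of $\E[\theta\mid s]$ onto its interval. For a certificate, this conditional mean already lies in the interval. So Bayes' rule can fail only at $N$, and only as described in (ii). \qed

\subsection{Proof of Lemma \ref{l:ladder}}

By cleanness, a certificate $i$ that no decoys hold has $v_i\ge y$.

(a) If a positive mass of decoys buys from the ladder, then $U(1/2)\ge w'$. Otherwise $v_1\ge y$, and $U(1/2)\ge V(y)-p_0-2/n\ge w'$. The claim follows because $U$ is strictly increasing.

(b) All decoys buy from the ladder. Let $a_j$ and $\gamma_j$ be the masses of decoys and seeds holding $j$, and let $i$ be the largest index with $a_i>0$. Since $i(r)$ is nondecreasing, no core member holds a certificate $j<i$. If $j<i$ and $a_j>0$, then $V(v_j)-p_0\ge U(0)$, so $v_j>d+\kappa$. Bayes' rule at $j$ then gives $a_j\kappa\le\gamma_j$. Thus $\sum_{j<i}a_j\le\gamma/\kappa\le a/4$, and in particular $a_i\ge a/2$. By (\ref{e:param}) and (\ref{e:clean}),
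\[
\E[\theta-y;\text{ the message is }i]\le2\gamma-\frac a2\cdot2\kappa\le-\frac{a\kappa}2 .
\]
Hence $v_i\le y-a\kappa/2$. If $i<n$, then $v_{i+1}\ge y$, so $V(v_{i+1})-V(v_i)>2/n$. This exceeds the price difference, so no member would buy $i$. Therefore $i=n$. \qed

\subsection{Proof of Theorem \ref{t:main}}

Finite signals approximate $\FS$: replace any signal by the cell of a fine grid that contains its posterior mean, and use the uniform continuity of $V$. Also $\FS>0$. So fix a finite signal $Z$ with positive value, and let $y_k=\E[\theta\mid Z=k]$ for its realizations $k$ of positive probability. Take $\varepsilon>0$ so small that $\mathcal K=\{k:V(y_k)>4\varepsilon\}$ is nonempty. We construct a mechanism whose unique equilibrium yields at least $\E[V(y_Z)]-5\varepsilon$.

\paragraph{Construction} Define $t<t'$ by $V(t)=\varepsilon$ and $V(t')=2\varepsilon$. Let $\kappa=(t'-t)/2$ and $y^*=\max_ky_k$. Both $\{\theta\le t\}$ and $\{\theta\ge y^*\}$ have positive probability. Let $d=\E[\theta\mid\theta\le t]$.

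The platform draws $Z$ given $\theta$. Independently, with probability $\varepsilon$, it places the producer in a \emph{reserve}. For each $k\in\mathcal K$ there is a ladder of badges with
\[
p_0=0,\qquad\Delta=V(y_k)-3\varepsilon,\qquad\delta=\varepsilon .
\]
Its core consists of the producers outside the reserve with $Z=k$. Its decoys are a random sample of mass $a$ from the reserve producers with $\theta\le t$, and these samples are disjoint across ladders. Choose $a$ so small that a mass of at least $a$ of such producers is left over, and that the mean quality $\tilde y_k$ of all members of ladder $k$ satisfies $V(\tilde y_k)\ge V(y_k)-\varepsilon$. Members have no other offers, so $w'=w$.

All remaining producers are \emph{outsiders}. Besides the outside plan, an outsider is offered
\begin{itemize}
\item nothing, if $\theta\le t$;
\item free exact disclosure, if $t<\theta<y^*$;
\item a free plan that discloses $\theta$ with probability $1-\gamma$, and otherwise shows a badge drawn uniformly from all ladders, if $\theta\ge y^*$. These outsiders are the seeds.
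\end{itemize}
The inverse of $V$ on $[c,1]$ is uniformly continuous. So there is $\eta>0$ such that $v\ge c$ and $V(x)\le V(v)+\eta$ imply $x\le v+a\kappa$. Choose $\gamma\in(0,\min\{\eta,1/2\}]$ and $n\ge2/\eta$ so that (\ref{e:param}) holds for every ladder. This is possible because $\max\{c,d\}+2\kappa\le t'<y_k$. An equilibrium exists by Lemma \ref{l:exist}. Fix one.

\paragraph{Step 1: $w<2\varepsilon$} Suppose instead that $v_N\ge t'$. An outsider with $\theta>t$ is silent only if $(1-\gamma)V(\theta)\le w$, and hence only if $V(\theta)\le w+\eta$. A positive mass of the core of ladder $k$ is silent only if $V(y_k)\le w+\eta$. Indeed, otherwise all seeds accept, the ladder is clean, and Lemma \ref{l:ladder}(a) applies. The silent part of that core has mean $y_k$, because choices depend only on rank.

These two groups therefore contribute at most $a\kappa$ in total to $\E[\theta-v_N;N]$. Silent decoys contribute at most zero. The outsiders with $\theta\le t$ are all silent, and contribute at most $-2a\kappa$. The sum is negative, contrary to Bayes' rule.

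\paragraph{Step 2: revenue} Since $(1-\gamma)V(y^*)>2\varepsilon>w$, all seeds accept, and every ladder is clean. The top badge of ladder $k$ is held by seeds and by an upper interval of ranks, possibly empty. Its posterior mean is therefore at least $\tilde y_k$, and
\[
U(0)\ge V(y_k)-\varepsilon-\Delta=2\varepsilon>\max\{w,V(d+\kappa)\}.
\]
So all members buy a badge. By Lemma \ref{l:ladder}(b) some decoys buy the top badge, and hence the whole core does, paying at least $V(y_k)-4\varepsilon$. Revenue is at least
\[
(1-\varepsilon)\E\big[(V(y_Z)-4\varepsilon)^+\big]\ge\E[V(y_Z)]-5\varepsilon .
\]

\paragraph{Step 3: uniqueness} Only outsiders other than seeds can be silent, and those with $\theta>t$ are silent only if $\theta\le v_N$. If $v_N>t$, all silent producers would have $\theta\le v_N$, strictly so for a positive mass, which is impossible. Thus $v_N\le t$, and all outsiders with $\theta>t$ accept. This determines $v_N$. It also determines the mass and the mean quality $\hat y\ge y^*$ of the seeds on each badge.

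It remains to locate the decoys of a given ladder. Write $b_i=V(v_i)$. A badge $i<n$ without decoys would have $b_i=V(\hat y)\ge b_n$ at a price strictly below that of badge $n$, contrary to Step 2. So there are cutoffs $0=r_0<r_1<\dots<r_{n-1}<1/2$ such that ranks in $(r_{i-1},r_i)$ buy badge $i$, and ranks above $r_{n-1}$ buy badge $n$. All $b_i$ are at least $2\varepsilon$.

By Bayes' rule, $b_i=g(r_i-r_{i-1})$ for $i<n$ and $b_n=h(r_{n-1})$, for functions $g$ and $h$ that do not depend on the equilibrium. Here $g$ is strictly decreasing where it is positive, and $h$ is nondecreasing. Indifference at the cutoffs gives
\[
b_{i+1}=b_i+(\Delta-\varepsilon r_i)/n\qquad(1\le i<n).
\]
Take two equilibria, the second marked by primes, with $r_1\le r_1'$. Then $b_1\ge b_1'$. If $r_i\le r_i'$ and $b_i\ge b_i'$, then $b_{i+1}-b_{i+1}'\ge b_i-b_i'\ge0$. When $i+1<n$, the monotonicity of $g$ then gives $r_{i+1}\le r_{i+1}'$. By induction, $r_i\le r_i'$ for all $i<n$, and $b_n-b_n'\ge b_1-b_1'\ge0$. But $b_n\le b_n'$ because $h$ is nondecreasing. Hence $b_1=b_1'$ and $r_1=r_1'$. Exchanging the two equilibria shows that all cutoffs coincide. \qed

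\subsection{Proof of Theorem \ref{t:universal}}

Fix an equilibrium. Let $\eta=1/n$, let $b_i$ be the value $V(v_i)$ of badge $i$, with $b_0=w$, and let $\bar b$ be the average of $b_1,\dots,b_n$. Type $\theta$ obtains from plan $i$ the payoff
\[
u_i(\theta)=(1-q_i)b_i+q_iV(\theta)-i\eta+\alpha(\theta)\big(\bar b-V(\theta)\big).
\]
Since $q_i\le\eta$ and all values lie in $[0,1]$, we have $|u_i(\theta)-(b_i-i\eta)|\le\eta$.

Call the producer a \emph{participant} if she chooses one of the plans $0,\dots,n$. Let the random variable $B$ equal $b_i$ if she chooses plan $i$, and $b_0$ if she chooses the outside plan. Put $W=\max_{0\le i\le n}(b_i-i\eta)\ge0$. Optimality gives
\begin{equation}\label{e:flat}
W-2\eta\le B-p\le W .
\end{equation}

\paragraph{Step 1: producers are hardly undervalued} We show that
\begin{equation}\label{e:under}
\E\big[(V(\theta)-B)^+\big]\le4\eta .
\end{equation}
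A nonparticipant has $u_0(\theta)\le b_0$. So $q_0(V(\theta)-b_0)\le\alpha(\theta)\le q_0\eta$, and $V(\theta)-B\le\eta$. This proves (\ref{e:under}) if participants have mass zero.

Otherwise, let $\nu$ be the subprobability distribution of the participants' qualities, and let $m=\int\theta e^{n\theta}d\nu\big/\int e^{n\theta}d\nu$. Each badge $1,\dots,n$ is shown through the uniform draw with positive probability, and the mean quality on that event is $m$. The definition of $m$ gives the equality in
\begin{equation}\label{e:tilt}
\int(\theta-m)^+d\nu\le\int(\theta-m)^+e^{n(\theta-m)}d\nu=\int(m-\theta)^+e^{-n(m-\theta)}d\nu\le\eta .
\end{equation}

A participant who chooses plan $n$ has $B\ge1-2\eta\ge V(\theta)-2\eta$, by (\ref{e:flat}). Consider a participant $\theta$ who chooses plan $i<n$. The function $u_{i+1}-u_i$ equals $q_0V$ plus a constant, so every type $\theta'$ for which plan $i+1$ is optimal has $V(\theta')\ge V(\theta)$. The posterior mean $v_{i+1}$ is an average of $m$ and of such types. As $V$ is nondecreasing and $1$-Lipschitz,
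\[
b_{i+1}\ge\min\{V(\theta),V(m)\}\ge V(\theta)-(\theta-m)^+ .
\]
By (\ref{e:flat}), $B-i\eta\ge b_{i+1}-(i+1)\eta-2\eta$. Hence $V(\theta)-B\le3\eta+(\theta-m)^+$. Together with (\ref{e:tilt}), this proves (\ref{e:under}).

\paragraph{Step 2: the common payoff is small} The producer's expected gain from trade is at least $\E[B]-\eta$. By Jensen's inequality it is at most $\E[V(\theta)]$. With (\ref{e:under}), this gives $\E[(B-V(\theta))^+]\le5\eta$, and so $\E|B-V(\theta)|\le9\eta$.

Since $B\ge W-2\eta$, we also have $\E[(W-V(\theta))^+]\le7\eta$. Therefore $W\le V(t)+7\eta/F(t)$. By (\ref{e:flat}),
\[
|B-p|\le\max\{W,2\eta\}\le V(t)+7\eta/F(t).
\]
The triangle inequality now yields (\ref{e:universal}).

Finally, $\FS=\E[V(\theta)]$, and $F(t)>0$ for all $t>c$. Convergence follows by letting $n\to\infty$ and then $t\downarrow c$. The last claim is the case $t=c$. \qed

\section{Proofs of the Propositions}

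\subsection{Proof of Proposition \ref{p:exact}}

\paragraph{Upper bound} Fix an exact mechanism. Write a plan as $(q,p)$, where $q$ is the probability of disclosure, and let
\[
\Phi(w)=\E\Big[\max_{(q,p)}\{qV(\theta)+(1-q)w-p\}\Big],
\]
where the maximum is over the producer's menu. The function $\Phi$ is convex and $1$-Lipschitz, and $\Phi(w)\ge w$. The probability of silence under any best response to $w$ is a subgradient of $\Phi$ at $w$.

Let $w^*$ be the supremum of the equilibrium outside values, and let $\bar w=V(\hi)$. For $w\in(w^*,\bar w]$, apply Lemma \ref{l:exist} with $V(x)=w$. Case (ii) must hold. The silent mass $u$ in that case satisfies $L(u)\le\E[\theta\mid N]<x$, so $V(L(u))<w$. Since $L$ is nondecreasing, $\Phi'(w)\le\int_0^1\mathbf 1\{V(L(z))<w\}\,dz$ for almost all such $w$. Integrating,
\[
\Phi(w^*)\ge\bar w-\int_{w^*}^{\bar w}\Phi'(w)\,dw\ge\int_0^1\max\{w^*,V(L(z))\}\,dz .
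\]
For $\varepsilon>0$, take an equilibrium with outside value $w\ge w^*-\varepsilon$, and let $u$ be its silent mass. Its revenue is
\begin{align*}
\E[qV(\theta)]+uw-\Phi(w)&\le\int_u^1V(Q(z))\,dz+uw^*-\Phi(w^*)+\varepsilon\\
&\le\int_u^1\big[V(Q(z))-V(L(z))\big]dz+\varepsilon .
\end{align*}
The integrand is nonnegative on $(0,1)$, so the upper bound follows.

\paragraph{Lower bound} Let the platform draw a uniform quantile $z$ with $\theta=Q(z)$. Fix $\varepsilon\in(0,1)$ and put
\[
\varphi(z)=(1-\varepsilon z)V(L(z))+\varepsilon zV(Q(z)).
\]
If $\theta>c$, offer sure exact disclosure at the price $V(\theta)-\varphi(z)\ge0$. Otherwise offer nothing.

The function $\varphi$ is left-continuous and nondecreasing, with $\varphi\ge V\circ L$ and $\varphi(0+)=0$. It is positive exactly where $Q(z)>c$. There we have $L(z)<Q(z)$, because $c\ge\lo$. So, where it is positive, $\varphi$ is strictly increasing and strictly exceeds $V\circ L$.

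Suppose an equilibrium has $w>0$. Then the silent quantiles form an interval $(0,u)$ with $u>0$, up to a null set. By left-continuity and Bayes' rule, $\varphi(u)\le w=V(L(u))$. This is impossible when $V(L(u))>0$. Hence $w=0$, every type above $c$ buys, and revenue is at least $1-\varepsilon$ times the right side of (\ref{e:exact}). \qed

\subsection{Proof of Proposition \ref{p:length}}

List the high type's prices as $0=p_0\le p_1\le\dots\le p_m$. Let $j$ be the first index with $p_{j+1}-p_j>1-\mu$, or $j=m$ if there is none. Delete her plans with index above $j$, and take an equilibrium of the smaller mechanism. The consumer's posterior mean $v$ satisfies $\E[v\mid\theta=1]=\E[v^2]/\mu\ge\mu$. So the high type earns at least $\mu-p_j$, while a deleted plan would give at most $1-p_{j+1}<\mu-p_j$. This is therefore an equilibrium of the original mechanism. The high type pays at most $m(1-\mu)$, and the low type, who has mass $1-\mu$, pays at most $1$. \qed

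\subsection{Proof of Proposition \ref{p:sure}}

\paragraph{The first inequality} Fix a sure mechanism, and fix $u$ with $g=2V(L(u))-V(H(u))>0$. Let $x=L(u)$, so that $x>c$. Delete all plans that show a certificate with floor at most $x$, and apply Lemma \ref{l:exist}.

In case (i), let the belief after each deleted certificate be its floor. This gives an equilibrium of the original mechanism in which the producer earns at least $V(x)\ge g$.

In case (ii), the silent mass $u'$ satisfies $L(u')<x$, so $u'<u$. A producer who is not silent induces some belief $v\ge x$ and pays $p\le V(v)-V(x)$. Her message is worth at least $V(x)$ under all admissible beliefs. So, in any equilibrium of the original mechanism, the same plan secures her at least $2V(x)-V(v)$. These producers have mass $1-u'>1-u$, and their mean quality is at most $H(u')\le H(u)$. As $V$ is affine above $c$, the average of $V(v)$ among them is at most $V(H(u))$. The producer's expected payoff in every equilibrium is thus at least $(1-u)g$.

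In both cases the guarantee is at most $\FS-(1-u)g$. This proves the first inequality in (\ref{e:sure}), and the necessity of the condition for full extraction.

\paragraph{Sure ladders} The two remaining constructions share the following features. The platform draws the quantile $z$. Independently, with a small probability $\rho$, it places the producer in a reserve. Other producers are called \emph{regular}.

Ladder $k$ has $\Delta=2$ and $\delta\le\kappa<1$, and all its certificates have the floor $t_k>c$. Its core consists of regular producers with $\theta\ge t_k+3\kappa$, and has mean $y_k$. Its decoys are a sample of mass $a$ from the reserve producers with $\theta\in[t_k,t_k+\kappa]$. These exist because the support is an interval. For each of its certificates, a sample of mass $\gamma/n$ from the reserve producers with $\theta\ge y_k$ is offered only that certificate, for free. These are the seeds. Given $\rho$, take $a$ and then $\gamma$ small, and $n\ge2/\kappa$ large, so that the samples can be disjoint and (\ref{e:param}) holds.

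Four facts hold in any equilibrium.
\begin{enumerate}
\item[(F1)] If $t_k>v_N$, the seeds of ladder $k$ accept, since $V(t_k)>w$.
\item[(F2)] No member buys a top certificate, since it costs more than $1$. By Lemma \ref{l:ladder}(b), a clean ladder thus has $U\le\max\{w',V(t_k)+2\kappa-p_0\}+\delta$.
\item[(F3)] If $w>0$, the message shown almost surely induces a belief of at least $v_N$.
\item[(F4)] The expected gain from trade is at least $\FS-\E[V(\theta);N]$, since all floors exceed $c$.
\end{enumerate}

\paragraph{The second inequality} Divide the quantiles into $K$ equal cells, numbered from the bottom, and let $t_k=\max\{L(k/K),c\}+\kappa$. The core of ladder $k$ consists of the regular producers in cell $k$ with $\theta\ge t_k+3\kappa$. The ladder is omitted if they have mass zero. Set $p_0=y_k-t_k-\kappa$ and $\delta=\kappa$. Members have no other offers. Producers who are neither members nor seeds are offered free exact disclosure. Choose $\rho$ with $\rho<(1-\rho)\kappa/K$.

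If $t_k>v_N$, ladder $k$ is clean by (F1). Its whole core then buys by Lemma \ref{l:ladder}(a), because $V(y_k)-p_0=V(t_k)+\kappa$.

Suppose $v_N\ge t_1$, and let $k$ be the largest index with $t_k\le v_N$. Let $D$ be the event that the producer is silent, or holds a certificate of a ladder $j\le k$, or is a regular producer in a cell $j\le k$ who discloses exactly. By (F3) and Bayes' rule, $\E[\theta-v_N;D]\ge0$. The regular producers in $D$ are all those in cells $1,\dots,k$, together with some who declined free disclosure and so have $\theta\le v_N$. Hence $\E[\theta-v_N;D]\le-(1-\rho)\kappa/K+\rho<0$, a contradiction.

Thus $v_N<t_1$, and all ladders are clean. Silent regular producers have $V(\theta)\le V(t_1)$. Every regular producer in cell $k$ earns at most
\[
V(t_1)+\big[2V(t_k)-V(Q((k-1)/K))\big]^++6\kappa .
\]
For the core this follows from (F2). Any other regular producer earns $\max\{w,V(\theta)\}$ and has $\theta<t_k+3\kappa$, which gives the same bound. By (F4), the guarantee is at least
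\[
\FS-2V(t_1)-6\kappa-2\rho-\frac1K\sum_{k=1}^K\big[2V(t_k)-V(Q((k-1)/K))\big]^+ .
\]
Let $K\to\infty$ and $\kappa\to0$. Then $\rho\to0$ and $V(t_1)\to0$, and the sum converges to the integral in (\ref{e:sure}).

\paragraph{Sufficiency} Assume $V\circ H\ge2V\circ L$. If $v_0\le c$, the second inequality already gives $R^S=\FS$. Otherwise fix $\varepsilon\in(0,v_0-c)$, and let $f=F(c+\varepsilon/2)>0$ and $\kappa=\varepsilon f/12$. Let $\ell_k=c+\varepsilon+k\kappa$ for $k=0,\dots,K$, where $K$ is the last index with $\ell_K<v_0$. Choose $u_k\in(0,1)$ with $L(u_k)=\ell_k$. Since $Q(u_k)\ge c+\varepsilon$ and $Q\le c+\varepsilon/2$ on $(0,f]$, we have $u_k>f$ and $Q(u_k)-\ell_k\ge\varepsilon f/2=6\kappa$.

The cores are now nested. The core of ladder $k$ consists of all regular producers with $z>u_k$, so $y_k=H(u_k)$. A producer has independent ranks in the ladders to which she belongs. Set $t_k=\ell_k+3\kappa$ and $p_0=V(\ell_k)-4\kappa>0$. Using the assumption,
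\begin{equation}\label{e:nested}
V(y_k)-p_0\ge V(t_k)+\kappa,\qquad V(t_k)+2\kappa-p_0=9\kappa<\varepsilon .
\end{equation}
Let $\hat w=\varepsilon+2\kappa$. Every producer with $V(\theta)\ge\hat w$ who is not a seed is also offered exact disclosure at the price $V(\theta)-\hat w$. This includes all members, so $w'=\max\{w,\hat w\}$. Choose $\rho$ with $\rho<(1-\rho)\kappa f$. Last of all, give ladder $k$ the parameter $\delta=\delta_k$, where $\kappa=\delta_0>\delta_1>\dots>\delta_K$ decrease as fast as is required below.

We claim that every ladder with $t_k>v_N$ is clean, and hence, by (F2) and (\ref{e:nested}), satisfies $U_k\le w'+\delta_k$. Its seeds accept by (F1). We verify (\ref{e:clean}) by downward induction on $k$, with $\delta_{K+1}=0$.

A core member of ladder $k$ belongs to every ladder $j<k$. Let $A_i$ be the event that $i$ is her best certificate in ladder $k$, and that $U_k(r_k)$ exceeds both $w'$ and all $U_j(r_j)$ with $j<k$. This event depends only on her ranks, so $\E[\theta-y_k;A_i]=0$. By induction, higher ladders offer her at most $w'+\delta_{k+1}$. So, up to ties of probability zero, she holds $i$ exactly on $A_i$, unless $U_k(r_k)\in[w',w'+\delta_{k+1}]$. The left side of (\ref{e:clean}) is therefore at most $2n\delta_{k+1}/\delta_k$. The right side is $(\gamma/n)\E[\theta-y_k\mid\theta\ge y_k]$. It is positive unless $y_k=\hi$, and in that case the left side is zero. A small enough ratio $\delta_{k+1}/\delta_k$, chosen independently of the equilibrium, proves the claim.

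Suppose now that $w\ge\hat w$, so $v_N\ge\ell_0+2\kappa$. By (F3), $v_N\le v_0$. Let $k$ be the largest index with $\ell_k\le v_N-\kappa$. Then $v_N\le\ell_k+2\kappa<t_k$. By the claim, (\ref{e:nested}) and Lemma \ref{l:ladder}(a), almost every regular producer with $z>u_k$ buys from some ladder.

Let $D$ be the event that the producer is regular and buys from no ladder. For a regular producer with quantile $z$, its probability is $\prod_{j:u_j<z}\Pr(U_j(r_j)<w')$. This is nonincreasing in $z$, equal to one for $z\le f$, and zero for $z>u_k$. Hence $\Pr(D)\ge(1-\rho)f$ and $\E[\theta\mid D]\le\ell_k$. Producers in $D$ who are not silent disclose exactly, so they have $\theta\ge v_N$ by (F3). Therefore
\[
\E[\theta-v_N;N]\le\E[\theta-v_N;D]+\rho\le-(1-\rho)\kappa f+\rho<0,
\]
contrary to Bayes' rule.

Thus $w<\hat w$ and $v_N<t_0$, and the claim applies to all ladders. Regular producers earn at most $\hat w+\kappa$, and they are silent only if $V(\theta)<\hat w$. By (F4), the guarantee is at least $\FS-2\hat w-\kappa-2\rho$. This tends to $\FS$ as $\varepsilon\to0$. \qed

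\subsection{Proof of Proposition \ref{p:rat}}

\paragraph{Upper bound} Let $\mu=\Pr(\theta=1)$. Fix a mechanism and discard the plans priced above $1$, which are never optimal. A strategy of type $\theta$ matters only through its expected plan $\sigma^\theta=(\pi^\theta,p^\theta)$, which ranges over a compact convex set. Let $s$ range over all messages, including the two exact ones. Write $h_s=\mu\pi^1(s)$ and $\ell_s=(1-\mu)\pi^0(s)$. In the manner of Monderer and Shapley (1996), define a potential for the high type:
\[
\Psi(\sigma^1,\sigma^0)=\sum_s\psi(h_s,\ell_s)-\mu p^1,\qquad\psi(h,\ell)=\int_0^hV\Big(\frac{x}{x+\ell}\Big)dx .
\]
The function $\psi$ is continuous, and it is continuously differentiable in $h$ for each fixed $\ell\ge0$.

Let $\Gamma(\sigma^0)$ be the set of pairs $(\sigma^1,v)$ such that $\sigma^1$ maximizes $\Psi(\cdot,\sigma^0)$, the beliefs $v$ obey Bayes' rule for $(\sigma^0,\sigma^1)$, and $\sigma^1$ is a best response to $v$. This correspondence has a closed graph. It also has nonempty values. To see this, take a maximizer $\sigma^1$, use Bayes' rule where it applies, and put $v_s=1$ at the unused messages in $S\cup\{N\}$. Then $\partial\psi/\partial h=V(v_s)$ at every message the high type can send, so the first-order condition says that $\sigma^1$ is a best response to $v$.

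Apply Kakutani's theorem to the low type's best response and to the convex hull of $\{(V(v_s))_s:(\sigma^1,v)\in\Gamma(\sigma^0)\}$. We obtain $\sigma^0$ and finitely many pairs $(\sigma^{1,j},v^j)\in\Gamma(\sigma^0)$ such that $\sigma^0$ is a best response to a mixture of the $v^j$. The sets $\{\sigma^0\}$, $\{\sigma^{1,j}\}_j$ and $\{v^j\}_j$ are self-justifying.

The low type's payoff against this mixture is nonnegative. So for some $j$, which we now fix, $(1-\mu)p^0\le\sum_s\ell_sV(v^j_s)$. Comparing the potential at $\sigma^{1,j}$ with its value at the outside plan gives
\[
\mu p^{1,j}\le\sum_s\psi(h_s,\ell_s)-\psi(\mu,\ell_N)\le\sum_sh_sV(v^j_s)-\psi(\mu,1-\mu).
\]
A change of variables shows that $\psi(\mu,1-\mu)=\int_0^1V(L(u))\,du$. Adding the two bounds and using Jensen's inequality, the revenue from $(\sigma^0,\sigma^{1,j})$ is at most $\E[V(\theta)]-\int_0^1V(L(u))\,du=R^E$.

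\paragraph{Lower bound} Use the mechanism from the proof of Proposition \ref{p:exact}, in which the low type is always silent. Given self-justifying sets, let $\hat w$ be the supremum of $V(v_N)$ over $B$, and let $u=\sup\{z:\varphi(z)\le\hat w\}$. Every strategy in $\Sigma^1$ buys when $z>u$. Hence $\hat w\le V(L(u))$, while $\varphi(u)\le\hat w$ by left-continuity. As before, $\varphi(u)\le V(L(u))$ forces $V(L(u))=0$. So $\hat w=0$, the high type always buys, and revenue is at least $(1-\varepsilon)R^E$. \qed

\end{document}
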